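\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ord}[1]{\underline{#1}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\reg}[1]{\mathsf{r}_{#1}}
\newcommand{\sing}[1]{\mathsf{s}_{#1}}
\newcommand{\smap}[1]{{#1}^{\mathsf{s}}}
\newcommand{\rmap}[1]{{#1}^{\mathsf{r}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Zigzag normalisation commutes\\with degeneracy maps}
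\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terms of an associative $n$-category can be encoded as iterated zigzags, and
strict unitality is obtained by stripping out their redundant identities.
Heidemann, Reutter and Vicary gave a recursive algorithm for this task, and
proved that it finds the smallest degeneracy map through which a given sink
factors. Their proof rests on a pullback theorem for degeneracy maps, obtained
from cartesian lifts in a category of presheaf-valued zigzags.

Here we give a shorter proof, based on one equation: the algorithm commutes
with postcomposition by degeneracy maps. This only has to be checked on two
kinds of generator. It yields both the existence of normal forms and the
correctness of the algorithm, for every category of labels and every sink. The
pullback theorem follows as a corollary.
\end{abstract}

\section{Introduction}

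\subsection{Overview}

\paragraph{Motivation.}
Associative $n$-categories~\cite{Dorn,RV} are a semistrict model of higher
categories, and underlie the proof assistant \emph{homotopy.io}~\cite{hio}.
Their terms are combinatorial string diagrams, represented by objects of the
$n$-fold zigzag category $Z^n(\cat C)$ on a category $\cat C$ of labels. A
diagram may be padded with identities in any of its $n$ directions, and such a
padding is recorded by a \emph{degeneracy map} from the smaller diagram to the
larger. For the theory to be strictly unital, there must be a canonical way to
undo the padding.

\paragraph{Normalisation.}
One cannot treat each level of a diagram in isolation, since an identity in one
level may be needed to receive a map from the next. Heidemann, Reutter and
Vicary~\cite{HRV} therefore normalise a diagram $T$ relative to a \emph{sink}
$\cS$, a collection of maps into $T$. By recursion on $n$ they construct a map
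into $T$, which we denote by $\nf(\cS)$. Their main
theorem~\cite[Propositions 15, 16 and 19]{HRV} is the following.
\begin{quote}
\em Among the degeneracy maps into $T$ through which $\cS$ factors there is a
smallest one, and it is $\nf(\cS)$.
\end{quote}
The empty sink gives the normal form of $T$ itself.

\paragraph{Our Contribution.}
We derive this theorem from the equation
\begin{equation}\label{eq:main}
  \nf(e\circ\cS)\;\cong\;e\circ\nf(\cS)
  \qquad\text{for every degeneracy map $e$.}
\end{equation}
The deduction is immediate. A sink that factors through $e$ has the form
$e\circ\cS$, and then~\eqref{eq:main} displays the output of the algorithm as a
map that factors through $e$.

The advantage of~\eqref{eq:main} is that the class of maps $e$ satisfying it is
visibly closed under composition. So we never have to compare two arbitrary
degeneracy maps, and need only run the algorithm on the generators. A generator
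that acts levelwise is absorbed by the recursive calls. A generator that
inserts one identity cospan creates one extra level, which the algorithm
deletes.

\subsection{Related work}

The closest work is~\cite{HRV}, from which we take the definitions, the
algorithm and the statement of the theorem; we use the numbering of its arXiv
version. The proof given there establishes factorisation and cancellation
properties of degeneracy maps (Lemmas 7 and 10), describes the cartesian lifts
of face maps (Lemma 12), and constructs pullbacks of degeneracy maps by passing
to presheaves and proving representability (Proposition 13). Existence of
normal forms then comes from a finiteness result (Lemma 14), and correctness
from a separate argument which uses pullbacks again. Our proof needs none of
these steps, and Section~\ref{sec:consequences} recovers factorisation,
cancellation, pullbacks and finiteness from it. We retain only the elementary
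Lemmas 4, 6 and 8 of~\cite{HRV}, which are proved again in
Section~\ref{sec:degeneracy}.

Normal forms are also known in neighbouring formalisms. Dorn proves their
uniqueness for singular cubes using sequences of collapses ordered by
level~\cite[Theorem 5.2.2.11]{Dorn}. Dorn and Douglas obtain them for
stratified trusses from the existence of coarsest refining
meshes~\cite[Section 1.4.2]{DD}. Heidemann constructs them for open meshes with
labels in an $\infty$-category~\cite[Section 3.4.4]{Heidemann}, a setting we do
not consider, and refers to~\cite{HRV} for the algorithm. We know of no
correctness proof for the sink algorithm other than the original one.

Our general strategy, of defining a normalisation function first and then
checking that it respects the generating conversions, is familiar from
reduction-free normalisation in type theory; see Coquand and Dybjer~\cite{CD}.

\subsection{Notation}

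The category $\Delta_+$ has the ordinals $\ord m=\{0,\dots,m-1\}$, $m\ge0$, as
objects, and monotone functions as maps. The face map
$\delta_k:\ord m\to\ord{m+1}$ is the monotone injection that misses $k$.

For maps $f,g$ with a common codomain, we write $f\le g$ if $f=g\circ u$ for
some $u$. If $u$ can be chosen invertible, we write $f\cong g$ and call $f$ and
$g$ \emph{isomorphic}. A \emph{sink} $\cS$ on an object $T$ is any collection
of maps into $T$. Its size plays no role; for large categories, work in a
larger universe. We put $e\circ\cS=\{e\circ f\mid f\in\cS\}$, a sink on the
codomain of $e$, and we write $\cS\le d$ if $f\le d$ for all $f\in\cS$.

\section{Zigzags and their maps}

Zigzags were introduced by Reutter and Vicary~\cite{RV}. We use the version
of~\cite{HRV}, in which regular slices are arbitrary maps.

\begin{definition}
A \emph{zigzag} $X$ of length $m\ge 0$ in a category $\cat C$ is a diagram
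\[
X(\reg0)\xrightarrow{\alpha_0}X(\sing0)\xleftarrow{\beta_0}X(\reg1)
\xrightarrow{\alpha_1}\cdots\xleftarrow{\beta_{m-1}}X(\reg m).
\]
Its \emph{regular heights} are $0,\dots,m$, and its \emph{singular heights} are
$0,\dots,m-1$. The maps $\alpha_h=\alpha^X_h$ and $\beta_h=\beta_h^X$ are the
\emph{legs} of the cospan at height $h$.
\end{definition}

\begin{definition}\label{def:map}
Let $X,Y$ be zigzags of lengths $l,m$. A \emph{zigzag map} $f:X\to Y$ has a
monotone \emph{singular map} $\smap f:\ord l\to\ord m$, which determines the
numbers $\rmap f(h)=\#\{t\mid \smap f(t)<h\}$, and it has \emph{slices}
\[
f(\reg h):X(\reg{\rmap f(h)})\to Y(\reg h),\qquad
f(\sing t):X(\sing t)\to Y(\sing{\smap f(t)})
\]
for $0\le h\le m$ and $0\le t<l$. For a singular height $h$ of $Y$, the
\emph{block over $h$} is the part of $X$ between the regular heights
$a=\rmap f(h)$ and $b=\rmap f(h+1)$ inclusive. Its singular heights are those
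sent to $h$. We require a cocone from this block to $Y(\sing h)$, necessarily
unique, with components
\[
\alpha^Y_h\circ f(\reg h)\ \text{ at }\reg a,\qquad
f(\sing t)\ \text{ at each }\sing t,\qquad
\beta^Y_h\circ f(\reg{h+1})\ \text{ at }\reg b .
\]
\end{definition}

\noindent
The requirement is a list of equations between maps into $Y(\sing h)$, namely
those of~\cite[Definition 2]{HRV}. If $\smap f$ misses $h$, then $a=b$ and the
only equation is $\alpha^Y_h\circ f(\reg h)=\beta^Y_h\circ f(\reg{h+1})$.

\paragraph{Categories of Zigzags.}
Zigzags form a category $Z(\cat C)$, in which
$\smap{(g\circ f)}=\smap g\circ\smap f$ and
\begin{equation}\label{eq:comp}
(g\circ f)(\sing t)=g(\sing{\smap f(t)})\circ f(\sing t),\qquad
(g\circ f)(\reg h)=g(\reg h)\circ f(\reg{\rmap g(h)}).
\end{equation}
We set $Z^0(\cat C)=\cat C$ and $Z^{n}(\cat C)=Z(Z^{n-1}(\cat C))$. Taking
singular maps gives a functor $\pi:Z(\cat C)\to\Delta_+$. A map over an
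identity is called \emph{vertical}, and is just a natural transformation
between zigzags of the same length. The only isomorphisms in $\Delta_+$ are
identities, so the isomorphisms in $Z(\cat C)$ are the vertical maps with
invertible slices.

\paragraph{Insertions.}
For a regular height $k$ of $X$, let $X^{+k}$ be the zigzag in which
$X(\reg k)$ has been replaced by the identity cospan on it. The
\emph{insertion} $\iota_k:X\to X^{+k}$ has singular map $\delta_k$, and all its
slices are identities.

By~\eqref{eq:comp}, a composite $\iota_k\circ f$ has the same slices as $f$,
with $f(\reg k)$ appearing at both regular heights $k$ and $k+1$. Conversely,
if $g$ is a map into $X^{+k}$ and $\smap g$ misses $k$, the equation over $k$
reads $g(\reg k)=g(\reg{k+1})$. Merging these two slices gives a map into $X$,
so
\begin{equation}\label{eq:miss}
g\le\iota_k\quad\text{whenever $\smap g$ misses $k$.}
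\end{equation}

\section{Degeneracy maps}\label{sec:degeneracy}

A zigzag map $e:X\to Y$ is \emph{cocartesian} if, for every $g:X\to B$ and
every $u:\pi(Y)\to\pi(B)$ with $u\circ\smap e=\smap g$, there is exactly one
$v:Y\to B$ with $\smap v=u$ and $v\circ e=g$. It is formal that cocartesian
maps compose, and that two cocartesian maps with the same domain and the same
singular map differ by an isomorphism of their codomains.

\begin{definition}[{\cite[Definition 5]{HRV}}]
The \emph{degeneracy maps} in $Z^0(\cat C)$ are the isomorphisms. For $n>0$,
those in $Z^n(\cat C)$ are the composites of maps of two kinds:
\begin{enumerate}
\item \emph{simple} ones, which are cocartesian with injective singular map;
\item \emph{parallel} ones, which are vertical and whose slices are degeneracy
maps in $Z^{n-1}(\cat C)$.
\end{enumerate}
\end{definition}

\paragraph{Generators.}
By induction on $n$, every isomorphism is a degeneracy map, and is parallel if
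$n>0$. This lets us trade simple degeneracy maps for insertions.

\begin{lemma}\label{lem:gen}
For $n>0$, the degeneracy maps in $Z^n(\cat C)$ are exactly the composites of
insertions and parallel degeneracy maps.
\end{lemma}

\begin{proof}
We first check that $\iota_k:X\to X^{+k}$ is cocartesian. Given $g$ and $u$ as
above, the equation $v\circ\iota_k=g$ prescribes every slice of $v$ except
$v(\sing k)$. The blocks determined by $u$ are those of $g$, except that the
block over $u(k)$ has gained the identity cospan. A cocone extends uniquely
over an inserted identity cospan, so exactly one choice of $v(\sing k)$ makes
$v$ a zigzag map.

Thus insertions are simple degeneracy maps. Every injection in $\Delta_+$ is a
composite of face maps, so by uniqueness every simple degeneracy map is a
composite of insertions followed by an isomorphism.
\end{proof}

\paragraph{Subobjects.}
We need one further property.

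\begin{lemma}\label{lem:mono}
Every degeneracy map is monic.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For $n>0$ it suffices to
treat an insertion or a parallel degeneracy map $e$. In both cases $\smap e$ is
injective, $\rmap e$ is surjective onto the regular heights of the domain, and
the slices of $e$ are monic. Hence $e\circ f$ determines $\smap f$, and then
by~\eqref{eq:comp} it determines every slice of $f$.
\end{proof}

Isomorphism classes of degeneracy maps into $T$ therefore form a poset
$\Deg(T)$ under $\le$. For a sink $\cS$ on $T$, let $\Deg_\cS(T)$ be the
subposet of those $d$ with $\cS\le d$. A smallest element of $\Deg_\cS(T)$ is
called the \emph{relative normalisation} of $T$ with respect to $\cS$, or the
\emph{normalisation} of $T$ if $\cS$ is empty.

\section{Computing normalisation}

\paragraph{The Algorithm.}
The following is~\cite[Construction 17]{HRV}. It specifies a map up to
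isomorphism: any isomorphic map is accepted as a value, in the recursive calls
as well as at the end.

\begin{construction}\label{con:nf}
For a sink $\cS$ on $T\in Z^n(\cat C)$, define $\nf(\cS):N\to T$ as follows.
If $n=0$, take $\id_T$. If $n>0$, perform four steps.
\begin{enumerate}
\item For each regular height $h$ of $T$, let
$p(\reg h):P(\reg h)\to T(\reg h)$ be $\nf(\cS(\reg h))$, where
\[
\cS(\reg h)=\{f(\reg h)\mid f\in\cS\}.
\]
\item For each singular height $h$ of $T$, let
$p(\sing h):P(\sing h)\to T(\sing h)$ be $\nf(\cS(\sing h))$, where
\[
\cS(\sing h)=\{f(\sing t)\mid f\in\cS,\ \smap f(t)=h\}\cup
\{\alpha^T_h\circ p(\reg h),\ \beta^T_h\circ p(\reg{h+1})\}.
\]
\item Factor the last two members of each $\cS(\sing h)$ through $p(\sing h)$.
This supplies the legs of a zigzag $P$, and makes $p:P\to T$ a vertical map.
\item Call a singular height $h$ \emph{redundant} if both legs of $P$ at $h$
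are invertible and $\smap f$ misses $h$ for every $f\in\cS$. Going through the
redundant heights from left to right, use these legs to replace $P(\sing h)$
and $P(\reg{h+1})$ by $P(\reg h)$. This changes $p$ only up to isomorphism, and
makes the redundant cospans identities. Delete them to obtain $N$, let
$j:N\to P$ be the composite of insertions that restores them, and return
$p\circ j$.
\end{enumerate}
\end{construction}

\noindent
We first make the routine check that this is well defined.

\begin{lemma}\label{lem:defined}
Construction~\ref{con:nf} can always be carried out, and returns a degeneracy
map with $\cS\le\nf(\cS)$. Up to isomorphism, the result depends only on which
isomorphism classes of maps into $T$ occur in $\cS$.
\end{lemma}

\begin{proof}
This is clear for $n=0$, so let $n>0$. By induction each slice of $p$ is a
degeneracy map, hence monic, and the sink it was computed from factors through
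it. So Step~3 is possible in exactly one way, $p$ is a parallel degeneracy map,
and $p\circ j$ is a degeneracy map.

Let $f\in\cS$. Each slice of $f$ factors through the slice of $p$ at the height
where it lands. The factors form a zigzag map $g$ with $p\circ g=f$: each
equation required of $g$ is between maps into some $P(\sing h)$, and composing
it with the monomorphism $p(\sing h)$ gives the corresponding equation for $f$.
Since $\smap g=\smap f$ misses the redundant heights, repeated use
of~\eqref{eq:miss} gives $g\le j$. Hence $f\le p\circ j$.

Finally, compare two runs on sinks containing the same isomorphism classes.
Isomorphic zigzag maps have equal singular maps and isomorphic slices. So by
induction the two runs give isomorphic maps $p(\reg h)$, and then isomorphic
maps $p(\sing h)$. As the latter are monic, these isomorphisms commute with the
legs, and identify the two zigzags $P$ over $T$. The redundant heights
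therefore agree. An isomorphism between two identity cospans has three equal
components, so the identification descends to the two zigzags $N$.
\end{proof}

\noindent
In particular $\nf\{\id\}$ is a monomorphism through which the identity
factors, so
\begin{equation}\label{eq:id}
\nf\{\id\}\cong\id .
\end{equation}

\paragraph{Invariance.}
We now prove equation~\eqref{eq:main}.

\begin{proposition}\label{prop:inv}
If $\cS$ is a sink on $T\in Z^n(\cat C)$ and $e:T\to T'$ is a degeneracy map,
then $\nf(e\circ\cS)\cong e\circ\nf(\cS)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, both sides are isomorphisms into $T'$. Let
$n>0$. If the claim holds for $e_1$ and $e_2$ and all sinks, then
\[
\nf(e_2\circ e_1\circ\cS)\cong e_2\circ\nf(e_1\circ\cS)
\cong e_2\circ e_1\circ\nf(\cS).
\]
By Lemma~\ref{lem:gen} we may thus assume that $e$ is parallel or an insertion.
Let $P,p,j$ be the data computed from $\cS$, as they stand after Step~4. We run
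the algorithm on $\cS'=e\circ\cS$, marking its data with primes. By
Lemma~\ref{lem:defined} we may choose the result of each recursive call freely
within its isomorphism class.

\medskip\noindent
\emph{Case 1: $e$ is parallel.}
Here $\cS'(\reg h)=e(\reg h)\circ\cS(\reg h)$, so by induction we may take
$p'(\reg h)=e(\reg h)\circ p(\reg h)$. Naturality of $e$ gives
\begin{align*}
\alpha^{T'}_h\circ p'(\reg h)&=e(\sing h)\circ\alpha^T_h\circ p(\reg h),\\
\beta^{T'}_h\circ p'(\reg{h+1})&=e(\sing h)\circ\beta^T_h\circ p(\reg{h+1}).
\end{align*}
Hence $\cS'(\sing h)=e(\sing h)\circ\cS(\sing h)$, and by induction we may take
$p'(\sing h)=e(\sing h)\circ p(\sing h)$. The legs of $P$ then serve as the
factorisations in Step~3, so $P'=P$ and $p'=e\circ p$. The sinks $\cS$ and
$\cS'$ have the same singular maps, so the same heights are redundant, and
$j'=j$. The output is $e\circ p\circ j$.

\medskip\noindent
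\emph{Case 2: $e=\iota_k$.}
Write $q=p(\reg k)$. The sinks in Step~1 are the old ones, with $\cS(\reg k)$
occurring twice. So we may take the old results, with
$p'(\reg k)=p'(\reg{k+1})=q$. In Step~2 we then have
$\cS'(\sing{\delta_k(h)})=\cS(\sing h)$, and at these heights we again take the
old results. The new height $k$ is missed by every member of $\cS'$, and the
legs of $T'$ there are identities, so $\cS'(\sing k)=\{q\}$. Since $q$ is a
degeneracy map in $Z^{n-1}(\cat C)$, induction and~\eqref{eq:id} give
\[
\nf\{q\}\cong q\circ\nf\{\id\}\cong q ,
\]
and we take $p'(\sing k)=q$. Thus $P'=P^{+k}$, and this square commutes:
\[
\begin{tikzcd}
P \ar[r,"p"] \ar[d,"\iota_k"'] & T \ar[d,"e"]\\
P^{+k} \ar[r,"p'"'] & T^{+k}
\end{tikzcd}
\]
The redundant heights of $P'$ are those of $P$, renumbered by $\delta_k$,
together with $k$. So $j'=\iota_k\circ j$, and the output is
$p'\circ\iota_k\circ j=e\circ p\circ j$.
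\end{proof}

\paragraph{Correctness.}
The main theorem of~\cite{HRV} follows.

\begin{theorem}\label{thm:main}
Let $\cat C$ be any category, let $n\ge0$, and let $\cS$ be any sink on an
object $T$ of $Z^n(\cat C)$. Then $\Deg_\cS(T)$ has a smallest element, namely
the map $\nf(\cS)$ of Construction~\ref{con:nf}. In particular $T$ has a
normalisation, obtained by applying the construction to the empty sink.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:defined}, $\nf(\cS)$ lies in $\Deg_\cS(T)$. If $e:M\to T$
also lies in $\Deg_\cS(T)$, then $\cS=e\circ\cS_0$ for a sink $\cS_0$ on $M$.
Proposition~\ref{prop:inv} gives $\nf(\cS)\cong e\circ\nf(\cS_0)\le e$.
\end{proof}

\section{Consequences}\label{sec:consequences}

The structural properties of degeneracy maps on which the original proof
relies can now be read off.

\begin{proposition}\label{prop:pullback}
Every family of degeneracy maps $e_i:X_i\to T$ in $Z^n(\cat C)$ has a wide
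pullback. Its projections and its map to $T$ are degeneracy maps. Consequently
each $\Deg_\cS(T)$ is closed under intersection.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the sink of all maps into $T$ that factor through every
$e_i$, and put $d=\nf(\mathcal R)$. Writing $\mathcal R=e_i\circ\mathcal R_i$,
we get $d\cong e_i\circ\nf(\mathcal R_i)$, so $d$ factors through each $e_i$ by
a degeneracy map. Any map that factors through all the $e_i$ belongs to
$\mathcal R$, and so factors through $d$. Since $d$ and the $e_i$ are monic,
this is the universal property of the pullback. If moreover $\cS\le e_i$ for
all $i$, then $\cS\subseteq\mathcal R$, and so $\cS\le d$.
\end{proof}

\begin{proposition}
The following hold in $Z^n(\cat C)$.
\begin{enumerate}
\item For $n>0$, every degeneracy map is a simple one followed by a parallel
one.
\item If $e$ and $e\circ f$ are degeneracy maps, then so is $f$.
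\item Each poset $\Deg(T)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:inv} and~\eqref{eq:id}, every degeneracy map $d$
satisfies $d\cong\nf\{d\}$. For $n>0$ this has the form $p\circ j$, which
proves the first claim. For the second, we have
$e\circ f\cong\nf\{e\circ f\}\cong e\circ\nf\{f\}$, so $f\cong\nf\{f\}$ because
$e$ is monic. For the third, $\Deg(T)$ is a point when $n=0$. When $n>0$, the
last paragraph of the proof of Lemma~\ref{lem:defined} shows that the class of
$p\circ j$ is determined by the classes of the slices of $p$ and the set of
deleted heights. By induction there are finitely many possibilities.
\end{proof}

\section{Examples}

We finish with two small calculations, adapted from the discussion of essential
identities in~\cite[Section 5]{HRV}. Take $\cat C$ to be the poset $\N$, and
consider these objects of $Z(\N)$:
\[
A=(1\to1\leftarrow0\to1\leftarrow1),\qquad
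M=(1\to1\leftarrow1),\qquad B=(1).
\]
There is a unique map $c:A\to M$, and an insertion $\iota:B\to M$. The empty
sink on $A$ normalises to $\id_A$, since each cospan of $A$ has a
non-invertible leg. The empty sink on $M$ normalises to $\iota$.

\begin{example}
We normalise the following object of $Z^2(\N)$:
\[
T=\big(A\xrightarrow{c}M\xleftarrow{\id}M\xrightarrow{\id}M
\xleftarrow{\iota}B\big).
\]
Step~1 returns $\id_A$, $\iota$ and $\id_B$. The first sink in Step~2 is
$\{c,\iota\}$. It normalises to $\id_M$, because $c$ hits the only singular
height of $M$. The second is $\{\iota\}$, which normalises to $\iota$. Thus
$P=(A\to M\leftarrow B\to B\leftarrow B)$, and Step~4 leaves
$N=(A\to M\leftarrow B)$. The identity cospan inside the remaining copy of $M$
is essential.
\end{example}

\begin{example}
Proposition~\ref{prop:inv} does not extend to arbitrary maps $e$. If $\cS$ is
the empty sink on $A$, then $\nf(c\circ\cS)\cong\iota$, whereas
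$c\circ\nf(\cS)\cong c$. The map $c$ does not even factor through $\iota$, as
there is no function $\ord2\to\ord0$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CD}
T.~Coquand and P.~Dybjer.
Intuitionistic model constructions and normalization proofs.
\emph{Mathematical Structures in Computer Science} 7 (1997), 75--94.

\bibitem{hio}
N.~Corbyn, L.~Heidemann, N.~Hu, C.~Sarti, C.~Tataru and J.~Vicary.
homotopy.io: a proof assistant for finitely-presented globular $n$-categories.
\emph{Proceedings of FSCD 2024}. arXiv:2402.13179.

\bibitem{Dorn}
C.~Dorn.
\emph{Associative $n$-categories}.
DPhil thesis, University of Oxford, 2018. arXiv:1812.10586.

\bibitem{DD}
C.~Dorn and C.~L.~Douglas.
Manifold diagrams and tame tangles. 2022. arXiv:2208.13758.

\bibitem{Heidemann}
L.~Heidemann.
\emph{Manifold Diagrams for Higher Categories}.
DPhil thesis, University of Oxford, 2024. arXiv:2411.04870.

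\bibitem{HRV}
L.~Heidemann, D.~Reutter and J.~Vicary.
Zigzag normalisation for associative $n$-categories.
\emph{Proceedings of LICS 2022}. arXiv:2205.08952.

\bibitem{RV}
D.~Reutter and J.~Vicary.
High-level methods for homotopy construction in associative $n$-categories.
\emph{Proceedings of LICS 2019}. arXiv:1902.03831.

\end{thebibliography}

\end{document}
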